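\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\G{\mathcal G}
\newcommand\FF{\mathcal F}
\newcommand\BB{\mathcal B}
\newcommand\EE{\mathcal E}
\newcommand\Gxx{\mathcal G^x_x}
\newcommand\eps{\varepsilon}
\newcommand\prim{\mathrm{prim}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
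\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{The ideal structure of C$^*$-algebras of \'etale groupoids with arbitrary isotropy and orbits with property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a second countable Hausdorff locally compact \'etale groupoid whose orbit equivalence relation is amenable and whose orbits have Yu's property~A. We describe the topological space $\Prim C^*(\G)$ by limits of subgroup-representation pairs, in the form conjectured by Baggett. Neither $\G$ nor its isotropy groups need be amenable. This extends a theorem of Christensen and Neshveyev on amenable groupoids with isotropy of local polynomial growth. We also show that our hypotheses are optimal: they hold if and only if the description is valid for all groupoids that act on the unit space with the same germs as~$\G$.
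\end{abstract}

\maketitle

\section*{Introduction}

In this paper groupoids are second countable, Hausdorff, locally compact and \'etale, and $C^*(\G)$ is the full C$^*$-algebra. We study its ideals through the induction map
$$
\Ind\colon\Stab(\G)^\prim\to\Prim C^*(\G),
$$
defined on the pairs $(x,J)$ with $x\in\G^{(0)}$ and $J\in\Prim C^*(\Gxx)$. Mackey's method succeeds for~$\G$ when this map is onto and the closure of a set of induced ideals can be read off from the inducing data.

Surjectivity was conjectured by Effros and Hahn~\cite{EH} for actions of amenable groups and proved in~\cite{Sau,GR}. Building on~\cite{Ren}, Ionescu and Williams~\cite{IW} proved it for amenable groupoids, and they noted that their proof uses only amenability of the orbit equivalence relation. The topology was determined for continuously varying stabilizers~\cite{Gli}, for stabilizers lying in one abelian subgroup~\cite{Wms} and for proper actions~\cite{EE}. Christensen and Neshveyev settled the case of abelian isotropy in~\cite{CN1}, following a proposal of~\cite{vWW}, and went considerably further in~\cite{CN2}.

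To state their result, let $\Sub(\G)^\prim\supset\Stab(\G)^\prim$ be the space of pairs $(S,I)$, where $S\subset\G$ is a subgroup and $I\in\Prim C^*(S)$, with Fell's topology. For a $\G$-invariant set $\Omega\subset\Stab(\G)^\prim$ and a unit $x$, let $\Omega_x$ be the set of points $(S,I)$ in the closure of $\Omega$ with $S\subset\Gxx$. For $J\in\Prim C^*(\Gxx)$ consider three conditions:
\begin{enumerate}
\item[(C1)] $\Ind(x,J)\in\overline{\Ind\Omega}$;
\item[(C2)] $\bigcap_{(S,I)\in\Omega_x}\Ind^{\Gxx}_SI\subset J$;
\item[(C3)] $\Ind^{\Gxx}_SI\subset J$ for some $(S,I)\in\Omega_x$.
\end{enumerate}
One always has (C3)$\Rightarrow$(C2)$\Rightarrow$(C1). We say that the \emph{closure criterion holds at $x$} if (C1)$\Leftrightarrow$(C2) for all $\Omega$ and $J$.

The main theorem of~\cite{CN2} is the closure criterion for amenable groupoids whose isotropy groups have local polynomial growth, or belong to a somewhat larger class defined by means of maximal ideals. Condition (C3), which is modelled on \cite[Conjecture~2]{Bag}, is obtained there for FC-hypercentral isotropy. Section~4.4 of~\cite{CN2} asks which isotropy groups can be allowed and suggests that (C3) may be too strong in general. The recent paper~\cite{CN3} lifts the restrictions at some of the units for a class of amenable graded groupoids. Apart from the case of continuous isotropy, all these descriptions of the topology concern amenable isotropy groups.

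We show that no assumption on the isotropy groups is needed once the orbits satisfy a condition from coarse geometry, property~A of Yu~\cite{Yu}; see Definition~\ref{def:A}.

\begin{mainthm}\label{thm:A}
Assume that the orbit equivalence relation of a groupoid $\G$ is amenable and that the orbits of $\G$ have property~A. Then $\Ind$ is surjective, and conditions {\rm(C1)}, {\rm(C2)} and~{\rm(C3)} are equivalent for every $\G$-invariant set $\Omega\subset\Stab(\G)^\prim$ and every $(x,J)\in\Stab(\G)^\prim$.
\end{mainthm}

The hypotheses hold for all amenable groupoids and for many nonamenable ones. Examples are actions of arbitrary finitely generated groups with orbits of uniformly subexponential growth, and the linear action of any discrete subgroup of $\mathrm{SL}_2(\R)$ on the whole plane. At a given unit~$x$, the equivalence of (C1)--(C3) requires only a local condition, \emph{property A at $x$} (Definition~\ref{def:localA}).

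These conditions depend only on the germs of the partial homeomorphisms by which $\G$ acts on its unit space. Our second result says that they are the weakest possible conditions of this kind.

\begin{mainthm}\label{thm:B}
Let $\G$ be a groupoid, and consider all groupoids with the same unit space and the same germs as $\G$.
\begin{enumerate}
\item The map $\Ind$ is surjective for all of them if and only if the orbit equivalence relation of $\G$ is amenable.
\item The closure criterion holds at a unit $x$ for all of them if and only if $\G$ has property~A at~$x$.
\item The conclusion of Theorem~\ref{thm:A}, with or without {\rm(C3)}, holds for all of them if and only if $\G$ satisfies the hypotheses of Theorem~\ref{thm:A}.
\end{enumerate}
\end{mainthm}

The ``if'' part of (1) is the observation of Ionescu and Williams. For $\G=\Gamma\ltimes X$ it is enough to test the groupoids $\Lambda\ltimes X$ with $\Lambda$ a countable group mapping onto $\Gamma$. Some variation of the groupoid is unavoidable, as Example~\ref{ex:nonexact} shows.

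One may also ask for a condition on a group that guarantees the criterion whatever the orbits look like. The relevant group is the quotient of $\Gxx$ formed by the germs of its elements.

\begin{mainthm}\label{thm:C}
For a countable group $\Gamma$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is amenable;
\item in every groupoid, the closure criterion holds at each unit whose group of germs is isomorphic to $\Gamma$.
\end{enumerate}
If $\Gamma$ is sofic, they are also equivalent to
\begin{enumerate}
\item[(3)] in every groupoid, the closure criterion holds at each unit whose isotropy group is isomorphic to $\Gamma$.
\end{enumerate}
\end{mainthm}

We do not know whether soficity can be dropped in the last statement.

\smallskip

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and states the results we take from~\cite{IW,CN2}.

Section~\ref{sec:A} introduces property~A for orbits and proves two lemmas on localization of operators. They replace the Hilbert--Schmidt intertwiners and weak Frobenius reciprocity of~\cite{CN2}. They are variants of the two halves of the known equivalence between property~A and operator norm localization~\cite{BNSWW,Sak}.

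Section~\ref{sec:weak} proves that property A at $x$ is sufficient and necessary. The argument is inspired by the theory of limit operators. The reduction to a single limit pair parallels~\cite{LS,SW}, and the block-diagonal operator used for necessity follows Roe and Willett~\cite{RW}.

Section~\ref{sec:prim} contains a converse to the Effros--Hahn theorem, a local-to-global principle for property~A, and the proofs of Theorems~\ref{thm:A}--\ref{thm:C}. Section~\ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Germs and orbits}
Let $\G$ be a groupoid with unit space $X$. Put $\G_x=s^{-1}(x)$, $[x]=r(\G_x)$ and $Cx=r(C\cap\G_x)$ for $C\subset\G$. An open bisection $W$ defines a homeomorphism $\alpha_W\colon s(W)\to r(W)$. The \emph{germ} of $g\in\G$ is the germ of $\alpha_W$ at $s(g)$, for any $W\ni g$. The germs of the elements of $\Gxx$ form the \emph{group of germs at $x$}. Two groupoids with unit space $X$ \emph{have the same germs} if their elements define the same set of germs.

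Whenever a unit $x$ is fixed, we choose open bisections $W_g\ni g$ for $g\in\Gxx$ and write $gy=\alpha_{W_g}(y)$. The bisections $W_gW_h$ and $W_{gh}$ coincide over a neighbourhood of $x$, so $g(hy)=(gh)y$ for $y$ close to $x$.

For $K\subset\G$ put $R_K=\{(r(g),s(g)):g\in K\}$. Thus $R=R_\G$ is the orbit equivalence relation. A subset of $R$ is \emph{controlled} if it lies in $R_K$ for some compact $K$. By compactness, groupoids with the same germs have the same controlled sets.

We call $R$ \emph{amenable} if for every quasi-invariant probability measure $\mu$ on $X$ it has an invariant mean in the sense of~\cite{CFW}. This is a unital positive map $P\colon L^\infty(R)\to L^\infty(X,\mu)$ such that $P(f^\phi)=P(f)^\phi$ for every partial Borel bijection $\phi$ with graph in $R$. Here $f^\phi(z,y)=f(\phi^{-1}z,y)$ and $h^\phi(z)=h(\phi^{-1}z)$ for $z$ in the range of $\phi$, and both are zero for other $z$. For equivalent definitions see~\cite{ADR,KM}.

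\begin{thm}[{\cite[Theorem~2.1 and the remark on its hypotheses in Section~2]{IW}}]\label{thm:IW}
If $R$ is amenable, then $\Ind\colon\Stab(\G)^\prim\to\Prim C^*(\G)$ is surjective.
\end{thm}

\subsection{Induced representations}
We follow the conventions of \cite[Section~1]{CN2}. We write $\pi\prec\rho$ if $\ker\rho\subset\ker\pi$, and $\pi_I$ for an irreducible representation with kernel~$I$.

For a unitary representation $\pi$ of a subgroup $S\subset\Gxx$, the representation $\Ind^\G_S\pi$ acts on the functions $\xi\colon\G_x\to H_\pi$ that satisfy $\xi(gh)=\pi(h)^*\xi(g)$ for $h\in S$ and are square summable over $\G_x/S$, by
$$
\big((\Ind^\G_S\pi)(f)\xi\big)(g)=\sum_{r(k)=r(g)}f(k)\xi(k^{-1}g),\qquad f\in C_c(\G).
$$
We identify $H_\pi$ with the functions supported on $S$. A cyclic vector for $\pi$ is then cyclic for $\Ind^\G_S\pi$. Induction preserves direct sums and weak containment, and it can be done in stages. We put $\Ind^\G_SI=\ker\Ind^\G_S\pi_I$ and $\Ind(x,J)=\Ind^\G_{\Gxx}J$; the latter ideal is primitive.

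For $B\subset X$ let $P_B$ be the projection onto the functions supported on $r^{-1}(B)$. We call $P_BTP_B$ the \emph{compression of $T$ to $B$}. The compression of $(\Ind^\G_S\pi)(f)$ to $\{x\}$ is $(\Ind^{\Gxx}_S\pi)(f|_{\Gxx})$. If $\gamma_1,\dots,\gamma_k\in\G_x$ lie in different $S$-cosets, then the compression of $(\Ind^\G_S\pi)(f)$ to the functions supported on $\bigcup_i\gamma_iS$ is unitarily equivalent to $\pi(M)$, where
\begin{equation}\label{eq:matrix}
M\in\Mat_k(\C S),\qquad M_{ij}=\sum_{h\in S}f(\gamma_ih\gamma_j^{-1})\,h.
\end{equation}

The groupoid acts on subgroup-representation pairs by conjugation. For $\gamma\in\G_x$, the unitary $\xi\mapsto\xi(\cdot\,\gamma)$ intertwines the representations induced from $(S,\pi)$ and from its conjugate by $\gamma$. It also intertwines the projections~$P_B$.

\subsection{Limits of subgroup-representation pairs}
Let $\Sub(\G)$ be the Hausdorff space of subgroups of $\G$ with the Fell topology, and let $\Sigma(\G)=\{(S,g):g\in S\}$ be the tautological \'etale group bundle over it. The topology of $\Sub(\G)^\prim$ is defined, following Fell~\cite{Fel}, by identifying this set with $\Prim C^*(\Sigma(\G))$. It is second countable, and the projection to $\Sub(\G)$ is continuous. The pairs with $S\subset\Gxx$ form a closed subspace, which is $\Sub(\Gxx)^\prim$. We use the following facts from \cite[Section~1.3]{CN2}; see Lemmas~1.3 and~1.5 and the proof of Lemma~1.7 there.

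\begin{lemma}\label{lem:Fell}
Let $S_n\subset\G^{y_n}_{y_n}$ be subgroups, with $y_n\to x$.
\begin{enumerate}
\item The sequence $(S_n)_n$ has a convergent subsequence. It converges to $S\subset\Gxx$ if and only if, for each $g\in\Gxx$, the set $W_g\cap S_n$ is eventually nonempty when $g\in S$ and eventually empty when $g\notin S$.
\item If $(S_n,I_n)\to(S,I)$ and $\xi\in H_{\pi_I}$ is a unit vector, then there are unit vectors $\xi_n\in H_{\pi_{I_n}}$ with
$$
\big((\Ind^\G_{S_n}\pi_{I_n})(f)\xi_n,\xi_n\big)\to\big((\Ind^\G_S\pi_I)(f)\xi,\xi\big)\qquad(f\in C^*(\G)).
$$
In particular, $\Ind^\G_S\pi_I\prec\bigoplus_n\Ind^\G_{S_n}\pi_{I_n}$.
\end{enumerate}
\end{lemma}

Part (2) and induction in stages give (C2)$\Rightarrow$(C1), while (C3)$\Rightarrow$(C2) is trivial. By part (1), if $\G^{y_n}_{y_n}\to S$ and $g,h\in\Gxx$, then
\begin{equation}\label{eq:cosets}
gy_n=hy_n\iff gS=hS\qquad\text{for all large }n.
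\end{equation}
The closed set $\Omega_x$ is $\Gxx$-invariant. Indeed, conjugation by $W_g$ is an isomorphism between two open reductions of $\Sigma(\G)$, so it defines a homeomorphism between open subsets of $\Sub(\G)^\prim$, and this homeomorphism preserves $\Omega$.

\begin{lemma}\label{lem:compact}
Assume $S_n\to S\subset\Gxx$ and $M\in\Mat_k(\C S)$. For large $n$ define $M_n\in\Mat_k(\C S_n)$ by replacing every group element $h$ occurring in $M$ with the element of $W_h\cap S_n$. If $I_n\in\Prim C^*(S_n)$ and $\|\pi_{I_n}(M_n)\|\ge c>0$, then $((S_n,I_n))_n$ has a cluster point $(S,I)$ with $\|\pi_I(M)\|\ge c$.
\end{lemma}

\begin{proof}
Replace every $h$ in $M$ by a function in $C_c(\Sigma(\G))$ that is supported on $\{(S',g):g\in W_h\}$ and equals $1$ near $(S,h)$. We get $b\in\Mat_k(C^*(\Sigma(\G)))$ whose image over $S$ is $M$ and whose image over $S_n$ is $M_n$ for large $n$. The primitive ideals modulo which $b$ has norm at least $c$ form a compact set \cite[3.3.7]{Dix}, so the sequence has a cluster point in this set. As $\Sub(\G)$ is Hausdorff, the cluster point lies over $S$.
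\end{proof}

\section{Property A and localization of operators}\label{sec:A}

\subsection{Property A for orbits}

\begin{defn}\label{def:A}
The \emph{orbits of $\G$ have property A} if for every compact $K\subset\G$ and $\eps>0$ there are a compact set $C\subset\G$ and probability measures $m_y$ on $Cy$, for $y\in s(K)\cup r(K)$, such that $\|m_{r(g)}-m_{s(g)}\|_1\le\eps$ for all $g\in K$.
\end{defn}

For a finitely generated group acting on a compact space, this says that the Schreier graphs of the orbits have property A uniformly. No measurability of $y\mapsto m_y$ is required. If the measures can always be chosen in a Borel way, then $R$ satisfies Reiter's condition and is amenable~\cite{KM}, so both hypotheses of Theorem~\ref{thm:A} hold. A Borel condition of this type is studied in~\cite{ET}.

\begin{defn}\label{def:localA}
The groupoid $\G$ has \emph{property A at $x\in X$} if for every finite $F\subset\Gxx$ and $\eps>0$ there are a finite set $E\subset\Gxx$ and probability measures $m_y$ on $Ey=\{hy:h\in E\}$, defined for $y$ near $x$, such that $\|m_{gy}-m_y\|_1\le\eps$ for all $g\in F$ and all $y$ sufficiently close to $x$.
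\end{defn}

Both properties depend only on the germs of $\G$.

\begin{lemma}\label{lem:local}
If the orbits of $\G$ have property A, or if the group of germs at $x$ is amenable, then $\G$ has property A at $x$.
\end{lemma}

\begin{proof}
Fix $F$ and $\eps$. In the first case, apply Definition~\ref{def:A} to a compact neighbourhood $K$ of $F\cup\{x\}$. Choose open bisections $W_1,\dots,W_k$ around the finitely many points of $C\cap\G_x$. By compactness they cover $C\cap\G_y$ for $y$ close to $x$. For each $x'\in Cx$ choose an open bisection containing an arrow from $x'$ to $x$, in such a way that the sources of these bisections are disjoint. Together they define a map $\beta$ on a neighbourhood of $Cx$. Near $x$, each map $\beta\alpha_{W_i}$ agrees with the action of some $h_i\in\Gxx$. The measures $\beta_*m_y$ and the set $E=\{h_1,\dots,h_k\}$ are as required.

In the second case, let $E\subset\Gxx$ map bijectively onto a sufficiently invariant right F{\o}lner set in the group of germs, and put $m_y=|E|^{-1}\sum_{h\in E}\delta_{hy}$.
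\end{proof}

\subsection{Localization and its converse}

\begin{lemma}[cf.~\cite{BNSWW,Sak}]\label{lem:ONL}
Let $H=\bigoplus_{y\in Y}H_y$ and let $m_y$ $(y\in Y)$ be finitely supported probability measures on a set $Z$. Put $Y_z=\{y:m_y(z)>0\}$, and let $P_z$ be the projection onto $\bigoplus_{y\in Y_z}H_y$. Assume $T=T_1+\dots+T_k$, where each $T_i$ is bounded and maps every $H_y$ into a single summand $H_{y'}$ with $\|m_y-m_{y'}\|_1\le\eps$. Then
$$
\|T\|\le\sup_z\|P_zTP_z\|+\eps\sum_i\|T_i\|.
$$
\end{lemma}

\begin{proof}
Let $\phi_z$ act on $H_y$ as the scalar $m_y(z)^{1/2}$. Since $\sum_z\phi_z^2=1$, the operator $\Phi(T)=\sum_z\phi_zT\phi_z$ is a compression of $\bigoplus_zP_zTP_z$. If $T_iH_y\subset H_{y'}$ as in the statement, then on $H_y$ the operator $\Phi(T_i)$ equals $T_i$ times the number $\sum_z(m_y(z)m_{y'}(z))^{1/2}\in[1-\eps,1]$. So $T_i-\Phi(T_i)$ is the product of $T_i$ and a diagonal operator of norm at most $\eps$.
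\end{proof}

The converse is related to \cite[Theorem~4.1]{Sak}. We need a version for positivity, which follows from a separation argument.

\begin{lemma}\label{lem:dual}
Let $\EE$ be a reflexive symmetric relation on a set $Y$, let $N_y$ $(y\in Y)$ be nonempty finite subsets of a set $Z$, and let $0<\eps<1$. Assume there are no probability measures $m_y$ on $N_y$ with $\|m_y-m_{y'}\|_1\le\eps$ for all $(y,y')\in\EE$. Then there is a real symmetric matrix $T$, supported on a finite subset of $\EE$ and with entries in $[-1,1]$, such that
\begin{enumerate}
\item for every $z\in Z$, the compression of $T$ to $Y_z=\{y:z\in N_y\}$ is positive semidefinite;
\item $T$ has an eigenvalue $\le-\delta$, where $\delta=\eps^2/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of the simplices of probability measures on the sets $N_y$ is compact. So the assumption holds already for a finite subset of $Y$, and we may assume that $Y$ is finite. In the space of real symmetric functions on $\EE$, let $O$ be the open convex set of functions $k$ with $\max|k-1|<\delta$. Let $\mathcal C$ be the convex cone generated by the functions $\eta(y)\eta(y')$, where $\eta$ is real and supported on some $Y_z$.

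Suppose $k(y,y')=\sum_j\eta_j(y)\eta_j(y')$ lies in $O$, with $\eta_j$ supported on $Y_{z_j}$. For $(y,y')\in\EE$, the unit vectors $u_y=k(y,y)^{-1/2}(\eta_j(y))_j$ satisfy $(u_y,u_{y'})\ge\frac{1-\delta}{1+\delta}\ge1-2\delta$. Then $m_y=\sum_ju_y(j)^2\delta_{z_j}$ is a probability measure on $N_y$, and
$$
\|m_y-m_{y'}\|_1\le\|u_y-u_{y'}\|\,\|u_y+u_{y'}\|\le4\delta^{1/2}=\eps.
$$
This contradicts the assumption, so $\mathcal C\cap O=\emptyset$.

Hence there is a nonzero real symmetric function $w$ on $\EE$ such that $\sum wk\ge0$ for $k\in\mathcal C$ and $\sum wk\le0$ for $k\in O$. The second condition gives $\sum w\le-\delta\sum|w|$. Put $\zeta(y)=(\sum_{y'}|w(y,y')|)^{1/2}$. Define $T(y,y')=w(y,y')/(\zeta(y)\zeta(y'))$ where $w\ne0$, and $T=0$ elsewhere. The entries of $T$ lie in $[-1,1]$, and the first condition on $w$ gives (1). Finally, $(T\zeta,\zeta)=\sum w\le-\delta\|\zeta\|^2$.
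\end{proof}

\section{A local criterion for weak containment}\label{sec:weak}

\subsection{Sufficiency of property A}

\begin{thm}\label{thm:suff}
If $\G$ has property A at $x$, then {\rm(C1)}, {\rm(C2)} and {\rm(C3)} are equivalent for all $\G$-invariant sets $\Omega$ and all $J\in\Prim C^*(\Gxx)$.
\end{thm}

In this subsection we assume property A at $x$ and fix $J$. Put $\Gamma=\Gxx$, and write $\rho_p=\Ind^\Gamma_S\pi_I$ for $p=(S,I)\in\Sub(\Gamma)^\prim$.

Let $a=\sum_{g\in F}a_gg\in\C\Gamma$ and $0<c<\|\pi_J(a)\|$. Choose $\eps>0$ with
$$
c+\eps\|a\|_1<\|\pi_J(a)\|.
$$
Take $E\ni e$ and $m_y$ as in Definition~\ref{def:localA} for $F$ and $\eps$, and put $D=E^{-1}E$. For $p=(S,I)$ let $N(p)$ be the norm of the compression of $\rho_p(a)$ to the functions supported on $DS$. If $d_1,\dots,d_k\in D$ represent the cosets in $DS/S$, then by~\eqref{eq:matrix}
\begin{equation}\label{eq:M}
N(p)=\|\pi_I(M)\|,\qquad M_{ij}=\sum_{g\in F:\ d_i^{-1}gd_j\in S}a_g\,d_i^{-1}gd_j.
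\end{equation}
Define $Q(a,c)=\{p\in\Sub(\Gamma)^\prim:N(p)\ge c\}$.

If $S_n\to S$ in $\Sub(\Gamma)$, then the same $d_i$ and $M$ serve for $S_n$ when $n$ is large. So by Lemma~\ref{lem:compact} every sequence in $Q(a,c)$ has a cluster point in $Q(a,c)$. Being second countable, $Q(a,c)$ is compact. Since $N(p)\le\|\rho_p(a)\|$, we also see that for $C\subset\Sub(\Gamma)^\prim$,
\begin{equation}\label{eq:meets}
\text{if $C$ meets $Q(a,c)$ for all $a$ and $c$, then }\pi_J\prec\bigoplus_{p\in C}\rho_p.
\end{equation}

\begin{prop}\label{prop:12}
If {\rm(C1)} holds, then $\Omega_x$ meets every set $Q(a,c)$. Hence {\rm(C2)} holds.
\end{prop}

\begin{proof}
For $g\in F$ choose $f_g\in C_c(W_g)$ with $0\le f_g\le1$ and $f_g=1$ near $g$. Put $\tilde a=\sum_ga_gf_g$. Let $(U_n)_n$ be a decreasing base of open neighbourhoods of $x$. We take them so small that the estimate in Definition~\ref{def:localA} holds on $U_n$, and that $hy=h'y'$ implies $y=(h^{-1}h')y'$ for $y,y'\in U_n$ and $h,h'\in E$.

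Take $\phi\in C_c(U_n)$ with $0\le\phi\le1$ and $\phi(x)=1$. The compression of $(\Ind^\G_\Gamma\pi_J)(\phi\tilde a\phi)$ to $\{x\}$ is $\pi_J(a)$. By (C1) there is therefore a representation $L_n$, induced from a point of $\Omega$, with
$$
\|P_{U_n}L_n(\tilde a)P_{U_n}\|\ge\|L_n(\phi\tilde a\phi)\|>c+\eps\|a\|_1.
$$
Apply Lemma~\ref{lem:ONL} to the operators $a_gP_{U_n}L_n(f_g)P_{U_n}$, with $Y$ the intersection of $U_n$ with the orbit underlying $L_n$. We find a set $Y_z$ such that the compression of $L_n(\tilde a)$ to $Y_z$ has norm greater than $c$. Pick $y_n\in Y_z$. For every $y\in Y_z$ we have $z\in Ey\cap Ey_n$, so $Y_z\subset Dy_n$. Thus
\begin{equation}\label{eq:window}
\|P_{Dy_n}L_n(\tilde a)P_{Dy_n}\|>c.
\end{equation}
As $\Omega$ is invariant, we may assume that $L_n$ is induced from a point $(y_n,I_n)\in\Omega$. Passing to a subsequence, we may also assume that $\G^{y_n}_{y_n}\to S\subset\Gamma$.

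Let $d_i$ and $M$ be as in~\eqref{eq:M} for this $S$, and let $n$ be large. By~\eqref{eq:cosets} the points $d_iy_n$ are distinct and exhaust $Dy_n$. Compute the compression in~\eqref{eq:window} by~\eqref{eq:matrix}, using the arrows $\gamma_i\in W_{d_i}$ with source $y_n$. For $h\in\G^{y_n}_{y_n}$, the number $f_g(\gamma_ih\gamma_j^{-1})$ is $1$ if $h\in W_{d_i^{-1}gd_j}$ and $0$ otherwise. By Lemma~\ref{lem:Fell}(1), such an $h$ exists exactly when $d_i^{-1}gd_j\in S$. So the compression is $\pi_{I_n}(M_n)$, in the notation of Lemma~\ref{lem:compact}. That lemma gives a cluster point $(S,I)\in\Omega_x\cap Q(a,c)$.
\end{proof}

Call a set $C\subset\Sub(\Gamma)^\prim$ \emph{$J$-large} if it is closed and $\Gamma$-invariant, $\pi_J\prec\bigoplus_{p\in C}\rho_p$, and for each $(S,I)\in C$ the group $S$ is a limit of isotropy groups of $\G$. Condition (C2) says that $\Omega_x$ is $J$-large. The next result therefore completes the proof of Theorem~\ref{thm:suff}.

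\begin{prop}\label{prop:large}
The intersection of a chain of $J$-large sets is $J$-large. Every $J$-large set contains a point $p$ with $\pi_J\prec\rho_p$.
\end{prop}

\begin{proof}
We first show that a $J$-large set $C$ meets every $Q(a,c)$. Take $p=(S,I)\in C$ with $\|\rho_p(a)\|>c+\eps\|a\|_1$, and units $y_n$ with $\G^{y_n}_{y_n}\to S$. After passing to a subsequence, the limits
$$
\bar m_{gS}(hS)=\lim_nm_{gy_n}(hy_n)\qquad(g,h\in\Gamma)
$$
exist. By~\eqref{eq:cosets} they depend only on the cosets, $\bar m_{gS}$ is a probability measure on $EgS/S$, and $\|\bar m_{g'gS}-\bar m_{gS}\|_1\le\eps$ for $g'\in F$. Apply Lemma~\ref{lem:ONL} to $\rho_p(a)$ with $Y=Z=\Gamma/S$. Since $Y_{gS}\subset E^{-1}gS/S\subset DgS/S$, there is $g\in\Gamma$ such that the compression of $\rho_p(a)$ to the functions supported on $DgS$ has norm greater than $c$. This norm is $N(gp)$. Hence $gp\in C\cap Q(a,c)$.

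By compactness of $Q(a,c)$, the intersection of a chain of $J$-large sets also meets $Q(a,c)$. By~\eqref{eq:meets} it is $J$-large.

By Zorn's lemma, every $J$-large set contains a minimal one, say $C$. Since the ideal $J$ is prime, $C$ is not the union of two proper closed invariant subsets. So $\Gamma O$ is dense in $C$ for every nonempty relatively open $O\subset C$. As a closed subset of the primitive spectrum of a separable C$^*$-algebra, $C$ is a second countable Baire space \cite[3.3.4, 3.4.13]{Dix}. Hence some $p\in C$ has dense orbit. Lemma~\ref{lem:Fell}(2), applied to the group $\Gamma$, gives $\rho_q\prec\rho_p$ for all $q\in C$. Therefore $\pi_J\prec\rho_p$.
\end{proof}

\subsection{A free groupoid with prescribed germs}\label{ssec:free}
All our necessity results use one groupoid. Cover $\G$ by open bisections $W_1,W_2,\dots$ and put $\alpha_j=\alpha_{W_j}$. Let $\F$ be the free group on generators $s_j,t_j$ $(j\ge1)$. Put $\theta_e=\mathrm{id}_X$ and $\theta_{s_j}=\theta_{t_j}=\alpha_j$. For a reduced word $w$, let $\theta_w$ be the corresponding composition of these maps and their inverses, on its natural open domain. Then $\theta_{w^{-1}}=\theta_w^{-1}$, and $\theta_{vw}$ extends $\theta_v\theta_w$. So
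$$
\FF=\{(w,y)\in\F\times X:y\in\operatorname{dom}\theta_w\},\qquad(v,\theta_wy)(w,y)=(vw,y),
$$
is a groupoid with the same germs as $\G$. If $\G=\Gamma\ltimes X$ and $W_j=\{g_j\}\times X$, then $\FF=\F\ltimes X$, with $\F$ acting through a surjection onto $\Gamma$.

We consider homomorphisms $\chi\colon\FF\to\T$ that need not be continuous. By freeness, the values $\chi(s_j,y)$ and $\chi(t_j,y)$ can be prescribed arbitrarily, and $\chi$ is Borel if they are Borel in~$y$. For $f\in C_c(\FF)$ define a kernel on $R$ by
$$
f^\chi(y',y)=\sum_{r(\gamma)=y',\ s(\gamma)=y}f(\gamma)\chi(\gamma).
$$
It is bounded and has controlled support, and $f\mapsto f^\chi$ is a $*$-homomorphism for the matrix operations. Letting kernels act as matrices, we get a representation $L_\chi$ of $C^*(\FF)$ on $\ell^2(X)$. The map $\eta\mapsto\bar\chi\cdot(\eta\circ r)$ identifies its restriction to $\ell^2([y])$ with the representation induced from the character $\chi|_{\FF^y_y}$. The space of this character corresponds to $\C\delta_y$. Hence the invariant set
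$$
\Omega(\chi)=\{(y,\ker(\chi|_{\FF^y_y})):y\in X\}\subset\Stab(\FF)^\prim,
$$
where the kernels are taken in $C^*(\FF^y_y)$, satisfies $\ker L_\chi=\bigcap_{\omega\in\Omega(\chi)}\Ind\omega$.

\begin{lemma}\label{lem:realize}
For every controlled set $\EE$ there is $a\in C_c(\FF)$ with the following property. Every kernel $T$ supported on $\EE$ with $|T|\le1$ equals $a^\chi$ for some $\chi$, and $\chi$ can be chosen Borel if $T$ is Borel. If only Hermitian kernels are considered, we can take $a=a^*$.
\end{lemma}

\begin{proof}
We have $\EE\subset R_{K_1}\cup\dots\cup R_{K_k}$ with $K_j\subset W_j$ compact. Assigning each pair to the first set $R_{K_j}$ that contains it, we can write
\begin{equation}\label{eq:decomp}
T(y',y)=\sum_{j\le k:\ \alpha_j(y)=y'}h_j(y),
\end{equation}
where $|h_j|\le1$ and $h_j=0$ outside $s(K_j)$. Choose $\phi_j\in C_c(s(W_j))$ equal to $1$ on $s(K_j)$. Put $a(s_j,y)=a(t_j,y)=\phi_j(y)/2$ for $j\le k$, and $a=0$ elsewhere. A point of the unit disc is the average of two points of $\T$ that depend on it in a Borel way. So we can arrange $\chi(s_j,y)+\chi(t_j,y)=2h_j(y)$, and then $a^\chi=T$. For the last statement, replace $a$ by $(a+a^*)/2$.
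\end{proof}

\subsection{Necessity of property A}

\begin{thm}\label{thm:nec}
If the closure criterion holds for $\FF$ at $x$, then $\G$ has property A at $x$.
\end{thm}

\begin{proof}
Put $\Gamma=\FF^x_x$, viewed as a subgroup of $\F$, and write $gy=\theta_g(y)$. Suppose Definition~\ref{def:localA} fails for some $F\subset\Gamma$ and $\eps$. We may assume $e\in F=F^{-1}$ and $\eps<1$. Put $\delta=\eps^2/16$. Let $E_1\subset E_2\subset\cdots$ be finite symmetric sets containing $F$ with union $\Gamma$.

We construct compact neighbourhoods $U_1\supset U_2\supset\cdots$ forming a base at $x$, finite sets $B_n\subset U_n\setminus\{x\}$ and matrices $T_n$ on $B_n$. At step $n$, choose $U_n$ disjoint from $B_1,\dots,B_{n-1}$ and contained in the domains of all $\theta_g$ with $g\in E_n$. Consider
$$
Y=U_n\setminus\{x\},\qquad\EE=\{(gy,y)\in Y\times Y:g\in F\},\qquad N_y=E_ny.
$$
Measures as in Lemma~\ref{lem:dual}, together with $m_x=\delta_x$, would satisfy Definition~\ref{def:localA}. So they do not exist, and the lemma gives a matrix $T_n$ on a finite set $B_n\subset Y$. It has a unit eigenvector $\zeta_n\in\ell^2(B_n)$ with eigenvalue $\le-\delta$. Since $E_n$ is symmetric, the compression of $T_n$ to $E_nz$ is positive for every $z\in X$; here $E_nz$ consists of those points $gz$ that are defined.

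The block-diagonal kernel $T=\sum_nT_n$ has controlled support. By Lemma~\ref{lem:realize}, $T=L_\chi(a)$ for some $\chi$ and $a=a^*\in C_c(\FF)$. Put $\Omega=\Omega(\chi)$ and $a_0=a|_\Gamma\in\C\Gamma$.

\smallskip
\emph{Claim 1. We have $(\Ind^\Gamma_S\pi_I)(a_0)\ge0$ for all $(S,I)\in\Omega_x$.}

Write $\rho=\Ind^\Gamma_S\pi_I$. Take points of $\Omega$ converging to $(S,I)$, and let $y_k\to x$ be their units. Let $b\in\C\Gamma$ be supported on $E_m$. Extend it to $\tilde b\in C_c(\FF)$ supported on $E_m\times X$. For large $k$, the set $E_my_k$ is disjoint from $B_1,\dots,B_{m-1}$, so the compression of $T$ to it is positive. The vector $\eta_k=L_\chi(\tilde b)\delta_{y_k}$ is supported on this set. For a unit vector $\xi\in H_{\pi_I}$, Lemma~\ref{lem:Fell}(2) applied to $\tilde b^*a\tilde b$ gives
$$
(\rho(a_0)\rho(b)\xi,\rho(b)\xi)=\lim_k(T\eta_k,\eta_k)\ge0.
$$
As $\xi$ is cyclic for $\rho$, the claim follows.

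\smallskip
\emph{Claim 2. There is $J\in\Prim C^*(\Gamma)$ such that {\rm(C1)} holds and $\pi_J(a_0)$ is not positive.}

Let $\psi$ be a weak$^*$ cluster point of the states $(L_\chi(\cdot)\zeta_n,\zeta_n)$. Then $\psi(a)\le-\delta$, and on $C_0(X)$ the functional $\psi$ is evaluation at $x$. By the Cauchy--Schwarz inequality, $\psi(f)=\psi(\phi f\phi)$ whenever $\phi\in C_c(X)$, $0\le\phi\le1$ and $\phi(x)=1$. If $f\in C_c(\FF)$ vanishes on $\Gamma$, then $\|\phi f\phi\|\to0$ as the support of $\phi$ shrinks to $x$. So $\psi(f)=\varphi(f|_\Gamma)$ for a functional $\varphi$ on $\C\Gamma$. It is a state, since $\varphi(e)=1$ and $\varphi(b^*b)=\psi(\tilde b^*\tilde b)\ge0$.

Let $\pi_\varphi$ be the GNS-representation of $\varphi$. Then $\psi$ is the state of a cyclic vector for $\Ind^\FF_\Gamma\pi_\varphi$, whence $\Ind^\FF_\Gamma\pi_\varphi\prec L_\chi$. Since $\varphi(a_0)<0$, there is an irreducible $\pi_J\prec\pi_\varphi$ with $\pi_J(a_0)$ not positive. This proves the claim.

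\smallskip
The negative part of $a_0$ lies in the intersection in (C2) by Claim~1, but it does not lie in $J$. So (C1) holds and (C2) fails.
\end{proof}

\section{The primitive spectrum}\label{sec:prim}

\subsection{A converse to the Effros--Hahn theorem}

\begin{thm}\label{thm:EH}
If $\Ind\colon\Stab(\FF)^\prim\to\Prim C^*(\FF)$ is surjective, then $R$ is amenable.
\end{thm}

\begin{proof}
Fix a quasi-invariant probability measure $\mu$. Let $\BB$ be the $*$-algebra of bounded Borel kernels on $R$ with controlled support. Functions on $X$ are regarded as diagonal kernels. The algebra $\BB$ has two standard representations. The regular representation $\lambda$ acts on $L^2(R)=\int^\oplus\ell^2([y])\,d\mu(y)$ by the matrices $b|_{[y]\times[y]}$. The Koopman representation $\kappa$ acts on $L^2(X,\mu)$. In it, diagonal kernels act by multiplication, and the indicator of the graph of a partial bijection $\phi$ acts by $\xi\mapsto(d\phi_*\mu/d\mu)^{1/2}\xi^\phi$. We claim that
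\begin{equation}\label{eq:koopman}
\|\kappa(b)\|\le\|\lambda(b)\|\qquad(b\in\BB).
\end{equation}

We may assume $|b|\le1$. As in~\eqref{eq:decomp}, write $b=\sum_{j\le k}b_j$, where $b_j$ is supported on the graph of $\alpha_j$ and $b_j(\alpha_jy,y)=h_j(y)$ vanishes outside a compact subset of $s(W_j)$. By Lusin's theorem there are compact sets $Z\subset X$, of measure arbitrarily close to $1$, such that
\begin{enumerate}
\item[(i)] $\|b|_{[y]\times[y]}\|\le\|\lambda(b)\|$ for all $y\in Z$;
\item[(ii)] every $h_j|_Z$ is continuous;
\item[(iii)] for every $w\in\F$, the set $\{y\in Z:\theta_wy=y\}$ is open in $Z$.
\end{enumerate}
It suffices to prove $\|\kappa(1_Zb1_Z)\|\le\|\lambda(b)\|$ for such $Z$.

By Lemma~\ref{lem:realize}, $1_Zb1_Z=a^\chi$ with $a\in C_c(\FF)$ and $\chi$ Borel. The formula $\kappa_\chi(f)=\kappa(f^\chi)$ defines a representation of $C^*(\FF)$. The norm $\|\kappa_\chi(a)\|$ is attained modulo some primitive ideal containing $\ker\kappa_\chi$. By assumption this ideal is the kernel of a representation $L$ induced from an isotropy group $\FF^x_x$. So it is enough to bound $\|P_BL(a)P_B\|$ for finite $B\subset[x]$. If $V\supset B$ is open, choose $\phi\in C_c(V)$ with $0\le\phi\le1$ and $\phi|_B=1$. Then
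\begin{equation}\label{eq:V}
\|P_BL(a)P_B\|\le\|L(\phi a\phi)\|\le\|\kappa_\chi(\phi a\phi)\|\le\|\kappa(1_{V\cap Z}\,b\,1_{V\cap Z})\|.
\end{equation}

For $y\in B$ let $\beta_y$ be one of the maps $\theta_w$ that send $x$ to $y$. For a small open neighbourhood $O$ of $x$, the sets $V_y=\beta_y(O)$ are disjoint, and $V_y\cap Z=\emptyset$ if $y\notin Z$. Let $V$ be their union. The indicators $e_{y'y}$ of the graphs of $\beta_{y'}\beta_y^{-1}\colon V_y\to V_{y'}$ are matrix units in $\BB$. Put
$$
b_j'=\sum_{y,y'\in B\cap Z}b_j(y',y)e_{y'y},\qquad b'=\sum_jb_j'.
$$
By (i), $\|\kappa(b')\|\le\|\lambda(b)\|$.

For $y,y'\in B\cap Z$ and small $O$, compare $b_j$ and $b_j'$ on $(V_{y'}\cap Z)\times(V_y\cap Z)$. If $\alpha_j(y)$ is undefined or differs from $y'$, both vanish there. If $\alpha_j(y)=y'$, then $\beta_y\beta_{y'}^{-1}\alpha_j$ fixes $y$, so $\alpha_j=\beta_{y'}\beta_y^{-1}$ on $V_y\cap Z$ by (iii). In this case the difference is supported on the graph of $\alpha_j$, and its value at $(\alpha_jz,z)$ is $h_j(z)-h_j(y)$. By (ii) it follows that $\|\kappa(1_{V\cap Z}(b-b')1_{V\cap Z})\|\to0$ as $O$ shrinks to $x$. Together with~\eqref{eq:V} this proves~\eqref{eq:koopman}.

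By~\eqref{eq:koopman} and Arveson's theorem, $\lambda(b)\mapsto\kappa(b)$ extends to a completely positive contraction $P\colon B(L^2(R))\to B(L^2(X,\mu))$. It is unital because $\kappa$ is nondegenerate, and $\lambda(\BB)$ lies in its multiplicative domain. As $L^\infty(R)$ commutes with the diagonal kernels, $P$ maps it into $L^\infty(X,\mu)'=L^\infty(X,\mu)$. If a partial bijection $\phi$ has controlled graph, with indicator $v$, then for $f\in L^\infty(R)$
$$
P(f^\phi)=P(\lambda(v)f\lambda(v)^*)=\kappa(v)P(f)\kappa(v)^*=P(f)^\phi.
$$
For general $\phi$, cover $X$ by countably many relatively compact Borel sets $A$ such that the restriction of $\phi$ to $\phi^{-1}(A)$ has controlled graph. Since $1_AP(f^\phi)=P(1_Af^\phi)$, the identity holds on each $A$. Thus $P$ is an invariant mean.
\end{proof}

\subsection{Main result}
It remains to pass from the local form of property A to the global one.

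\begin{prop}\label{prop:global}
If $R$ is amenable and $\G$ has property A at every unit, then the orbits of $\G$ have property A.
\end{prop}

\begin{proof}
Suppose Definition~\ref{def:A} fails for $K$ and $\eps<1$. We may assume $s(K)\subset K=K^{-1}$. Let $C_n=C_n^{-1}\supset K$ be increasing compact sets whose interiors cover $\G$. Apply Lemma~\ref{lem:dual} with $Y=s(K)$, $\EE=R_K$ and $N_y=C_ny$. We get matrices $T_n$ supported on $R_K$, each with an eigenvalue $\le-\eps^2/16$, whose compressions to all sets $C_nz$ are positive. By Lemma~\ref{lem:realize} there are one element $a=a^*\in C_c(\FF)$ and homomorphisms $\chi_n$ with $L_{\chi_n}(a)=T_n$.

The negative part $a_-$ of $a$ does not lie in the closed ideal $\{f\in C^*(\FF):\|L_{\chi_n}(f)\|\to0\}$. Choose a primitive ideal that contains this ideal and does not contain $a_-$. By Theorem~\ref{thm:IW} it has the form $\Ind(x,J)$. For every $k$ it lies in the closure of $\Ind\Omega^k$, where $\Omega^k=\bigcup_{n\ge k}\Omega(\chi_n)$. By Proposition~\ref{prop:12}, applied to $\FF$, the decreasing sets $(\Omega^k)_x$ are $J$-large. By Proposition~\ref{prop:large} their intersection contains a point $(S,I)$ with $\Ind^\FF_SI\subset\Ind(x,J)$.

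This point is a limit of points of $\Omega(\chi_{n_i})$ with $n_i\to\infty$. Let $y_i$ be their units. For $f\in C_c(\FF)$ and large $i$, the vector $\eta_i=L_{\chi_{n_i}}(f)\delta_{y_i}$ is supported on $C_{n_i}y_i$. For a unit vector $\xi\in H_{\pi_I}$, Lemma~\ref{lem:Fell}(2) gives
$$
\big((\Ind^\FF_S\pi_I)(f^*af)\xi,\xi\big)=\lim_i(T_{n_i}\eta_i,\eta_i)\ge0.
$$
Hence $(\Ind^\FF_S\pi_I)(a)\ge0$. So $a_-\in\Ind^\FF_SI\subset\Ind(x,J)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:A} follows from Theorem~\ref{thm:IW}, Lemma~\ref{lem:local} and Theorem~\ref{thm:suff}. The hypotheses of these results depend only on germs, so they also give the three ``if'' statements of Theorem~\ref{thm:B}. The ``only if'' statements in (1) and (2) are Theorems~\ref{thm:EH} and~\ref{thm:nec}. The one in (3) follows from these two theorems and Proposition~\ref{prop:global}.
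\end{proof}

\subsection{Conditions on the group at a unit}
To prove Theorem~\ref{thm:C} we need actions with a prescribed group of germs. Let $\Gamma$ be a countable group, $\Lambda$ the free group on the set $\Gamma$, and $N$ the kernel of $\Lambda\to\Gamma$. Suppose we are given finite $\Lambda$-sets $Z_n$ and nonempty subsets $V_n\subset Z_n$ such that, for every $w\in\Lambda$,
\begin{equation}\label{eq:approx}
wv=v\iff w\in N\qquad\text{for all large $n$ and all $v\in V_n$}.
\end{equation}
Put $Z=\bigsqcup_nZ_n$. Embed $Z$ in $(Z\cup\{\infty\})\times\Sub(\Lambda)$ by $z\mapsto(z,\Lambda_z)$, where the first factor is the one-point compactification, and let $X$ be the closure. This is a compact metrizable $\Lambda$-space. By~\eqref{eq:approx}, every neighbourhood of the fixed point $x=(\infty,N)$ contains $V_n$ for large $n$. An element $w\in N$ acts trivially on the neighbourhood $\{(z,H)\in X:w\in H\}$ of $x$, while an element $w\notin N$ moves the points of $V_n$ for large $n$. So the group of germs of $\Lambda\ltimes X$ at $x$ is $\Gamma$.

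\begin{prop}\label{prop:LLL}
If $\Gamma$ is nonamenable, then $Z_n$ and $V_n$ can be chosen so that $\Lambda\ltimes X$ does not have property A at $x$.
\end{prop}

Our use of the Lov\'asz local lemma is modelled on~\cite{AGHR,Osa}. The last step of the proof is the known fact that cubic graphs of growing girth do not have property A~\cite{Wlt}.

\begin{proof}
By Kesten's theorem, after passing to a convolution power, there is a symmetric probability measure $\nu$ on $\Gamma$, with finite support $F$, whose norm in the regular representation is at most $1/64$. Then $\nu^{*k}(g)\le64^{-k}$ for all $g$ and $k$. Enumerate $\Gamma$ starting with $e$, and let $A_k$ consist of the first $k$ elements. Fix $n$, and choose $l\ge n$ with $A_n^{-1}A_n\subset A_l$. Take a finite cubic graph of girth greater than $2l$, with vertex set $V_n$.

\smallskip
\emph{Labelling the graph.} We label the oriented edges by elements of $F$, with opposite orientations receiving inverse labels. For a path $p$ of length $|p|$, let $\sigma(p)$ be the product of its labels, written from right to left. A path is \emph{reduced} if it does not backtrack. We claim there is a labelling such that
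\begin{equation}\label{eq:label}
\sigma(p)\notin A_{|p|}\quad\text{for all reduced paths with }1\le|p|\le2l.
\end{equation}
Label the edges independently with law $\nu$. A reduced path of length $k\le2l$ has distinct edges, so it violates~\eqref{eq:label} with probability at most $k\,64^{-k}\le32^{-k}$. This event is independent of the family of events for paths that share no edge with it. Each edge lies on at most $j2^j$ reduced paths of length $j$. Put $t_p=16^{-|p|}$. For $|p|=k$, taking the product over the paths $q$ that share an edge with $p$, we get
$$
t_p\prod_q(1-t_q)\ge16^{-k}\Big(1-\sum_{j\ge1}j8^{-j}\Big)^k\ge32^{-k}.
$$
This is the hypothesis of the local lemma \cite[Lemma~5.1.1]{AS}, so~\eqref{eq:label} holds with positive probability.

\smallskip
\emph{The $\Lambda$-set.} On $A_n\times V_n$, put $(g,v)\sim(g',v')$ if $g=g'\sigma(p)$ for a reduced path $p$ from $v$ to $v'$ with $0\le|p|\le l$. This relation is reflexive and symmetric. To see that it is transitive, concatenate two such paths and reduce. The result has length at most $2l$ and label in $A_n^{-1}A_n\subset A_l$, so its length is at most $l$ by~\eqref{eq:label}. Let $Z_n$ be the quotient. By~\eqref{eq:label}, $v\mapsto[e,v]$ embeds $V_n$ in $Z_n$. By the girth assumption, $[g,v]=[e,v]$ only for $g=e$.

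For $h\in\Gamma$, the rule $[g,v]\mapsto[hg,v]$, used when $g,hg\in A_n$, is a well-defined partial injection of $Z_n$. Extend it to a permutation. This makes $Z_n$ a $\Lambda$-set. If $w\in\Lambda$ has image $g\in\Gamma$, then $w[e,v]=[g,v]$ for all $v$ once $n$ is large. So~\eqref{eq:approx} holds. If $F\subset A_n$ and an edge from $v$ to $v'$ has label $h$, then the generator $h$ of $\Lambda$ maps $v$ to $v'$.

\smallskip
\emph{Failure of property A.} Suppose $E$ and $m_y$ satisfy Definition~\ref{def:localA} for the generators in $F$ and $\eps=1/2$. For large $n$ we have $\|m_v-m_{v'}\|_1\le1/2$ for adjacent $v,v'\in V_n$, and the girth exceeds $|E|$. For $z\in X$ and $t\ge0$, the set $A=\{v\in V_n:m_v(z)>t\}$ lies in $E^{-1}z$, so it spans a forest. Hence at least $|A|$ edges leave $A$. Integrating over $t$ and summing over $z$, we get
$$
|V_n|\le\sum_{\text{edges }\{v,v'\}}\|m_v-m_{v'}\|_1\le\tfrac34|V_n|,
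$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Condition (1) implies (2) and (3) by Lemma~\ref{lem:local} and Theorem~\ref{thm:suff}. Proposition~\ref{prop:LLL} and Theorem~\ref{thm:nec} give (2)$\Rightarrow$(1).

For (3)$\Rightarrow$(1) we use an example in the spirit of~\cite{HLS}. Soficity means that~\eqref{eq:approx} can be achieved with $|V_n|/|Z_n|\to1$. Let $\G$ be the quotient of $\Lambda\ltimes X$ by the clopen normal group bundle $\{(w,(z,H)):w\in H\}$. It is Hausdorff and \'etale, $\Gxx\cong\Gamma$, and the points of $Z$ have trivial isotropy. For $\Omega=\{(z,0):z\in Z\}$ we get $\Omega_x=\{(\{e\},0)\}$.

In the natural representation on $\ell^2(Z)$, the normalized indicator of $Z_n$ gives the state $f\mapsto|Z_n|^{-1}\sum_{z\in Z_n}\sum_{\gamma\in\G_z}f(\gamma)$. The uniform measures on $Z_n$ converge to $\delta_x$, so these states converge to $f\mapsto\sum_{g\in\Gxx}f(g)$. Thus (C1) holds for the trivial representation of $\Gamma$. Condition (C2) then says that this representation is weakly contained in the regular one. By Hulanicki's theorem $\Gamma$ is amenable.
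\end{proof}

\subsection{Further remarks and an open question}

\begin{remark}
Since arbitrary isotropy is allowed, Theorem~\ref{thm:A} also applies indirectly to a non-Hausdorff \'etale groupoid $\G$ with Hausdorff unit space that satisfies its two hypotheses. The groupoid $\FF$ is still Hausdorff. Let $q\colon\FF\to\G$ send $(s_j,y)$ and $(t_j,y)$ to the element of $W_j$ with source $y$. Summation over the fibres of $q$ is a surjection $q_*\colon C^*(\FF)\to C^*(\G)$, and $(\Ind\pi)\circ q_*\cong\Ind(\pi\circ q)$.

Conversely, suppose $\Ind\sigma$ factors through $q_*$, and let $g\in\FF^x_x$ lie in the open set $q^{-1}(X)$. Take $f$ supported on a bisection inside $q^{-1}(X)$ with $f(g)=1$. Then $q_*f\in C_c(X)$ and $f-q_*f\in\ker q_*$, so compression to $\{x\}$ gives $\sigma(g)=1$. Hence $\Ind$ is surjective for $\G$. The topology of the closed subspace $\Prim C^*(\G)\subset\Prim C^*(\FF)$ is given by (C3), with the limits taken in $\Sub(\FF)^\prim$.
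\end{remark}

The groupoids used for (2)$\Rightarrow$(1) in Theorem~\ref{thm:C} have a free isotropy group at $x$, so they leave the following question open.

\begin{question}
Is there a nonsofic group that satisfies condition (3) of Theorem~\ref{thm:C}?
\end{question}

\section{Examples}\label{sec:ex}

In the first three examples the measures $m_y$ depend on $y$ in a Borel way, so both hypotheses of Theorem~\ref{thm:A} hold.

\begin{example}
Let $\G$ be amenable. By \cite[Section~5.6]{BO} there are nonnegative $f_n\in C_c(\G)$ such that $\sum_{\gamma\in\G_y}f_n(\gamma)\to1$ and $\sum_{\gamma\in\G_{r(g)}}|f_n(\gamma g)-f_n(\gamma)|\to0$, uniformly for $y$ and $g$ in compact sets. Take for $m_y$ the normalized image of $f_n|_{\G_y}$ under $r$, with $n$ large. So \cite[Theorem~A]{CN2} holds without the growth assumption and in the form (C3).
\end{example}

\begin{example}
Let a group $\Gamma$ with a finite symmetric generating set $F\ni e$ act on $X$, and assume $\sup_y|F^ny|^{1/n}\to1$. Let $d$ be the graph metric on the orbits. For $t>0$, let $m^t_y$ be the probability measure on $[y]$ proportional to $e^{-td(y,\cdot)}$. Then $\|m^t_y-m^t_{y'}\|_1\le e^{2td(y,y')}-1$. For fixed $t$, the mass of $m^t_y$ outside $F^ny$ tends to $0$ uniformly in $y$. Truncating and normalizing gives the measures of Definition~\ref{def:A}.

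Such actions can have nonamenable groups of germs. Following van Douwen~\cite{vD}, colour the edges of the line $\Z$ properly with three colours, so that every finite proper colour pattern occurs infinitely often. Let each generator of $\Gamma=\Z/2*\Z/2*\Z/2$ exchange the endpoints of the edges of one colour. The action on $\Z\cup\{\infty\}$ has orbits of at most linear growth, and the group of germs at $\infty$ is $\Gamma$.
\end{example}

\begin{example}
Let $\Gamma\subset\mathrm{SL}_2(\R)$ be discrete and act linearly on $\R^2$. Its action on the projective line is amenable \cite[Section~5.4]{BO}. So for finite $F\subset\Gamma$ and $\eps>0$ there are probability measures $\nu_\ell$ on a fixed finite subset of $\Gamma$, continuous in the line $\ell$, with $\|\nu_{g\ell}-g\nu_\ell\|_1\le\eps$ for $g\in F$. Put $m_0=\delta_0$ and $m_y=\sum_h\nu_{\R y}(h)\delta_{h^{-1}y}$ for $y\ne0$. Then $\|m_{gy}-m_y\|_1\le\eps$ for $g\in F$. Thus Theorem~\ref{thm:A} describes the primitive spectrum of $\Gamma\ltimes C_0(\R^2)\cong C^*(\R^2\rtimes\Gamma)$, for instance for $\Gamma=\mathrm{SL}_2(\Z)$.
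\end{example}

\begin{example}\label{ex:nonexact}
For a single groupoid, property A is not necessary. Let $\Gamma$ be a finitely generated group without property A~\cite{Osa}, acting by translations on $X=\Gamma\cup\{\infty\}$. Then $\G=\Gamma\ltimes X$ does not have property A at $\infty$. Indeed, measures satisfying Definition~\ref{def:localA} outside a finite set could be translated on the right and, by compactness, would yield such measures on all of $\Gamma$.

Nevertheless the conclusion of Theorem~\ref{thm:A} holds for $\G$. The relation $R$ is amenable since $X$ is countable, and Theorem~\ref{thm:suff} applies at the points of $\Gamma$. If (C1) holds at $\infty$, restrict the representations to $\Gamma$. As $J$ is prime, either $J$ lies in the closure of $\{I:(\infty,I)\in\Omega\}$, or $\Omega$ contains the free orbit and $\pi_J$ is weakly contained in the regular representation. Then (C3) holds with $(S,I)=(\Gamma,J)$ or $(\{e\},0)$, respectively. By Theorem~\ref{thm:nec}, the criterion fails when $\Gamma$ is replaced by the free group $\F$ acting through $\Gamma$.
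\end{example}

\end{document}
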